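\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\AAA}{\mathbb A}
\newcommand{\cM}{\mathcal M}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\step}[1]{\medskip\noindent\emph{\underline{#1}}}

\title{Cohomology of generalized zigzag graph hypersurfaces:\\ a short proof of Doryn's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X\subset\PP^{2n-1}$ be the hypersurface of a generalized zigzag graph with $2n$ edges. D.~Doryn proved in 2008 that $W_5(H^{2n-2}_{prim}(X))\cong\QQ(-2)$, where $W_*$ is the weight filtration. We give a short proof which treats all these graphs at once. The graph polynomial is the determinant of a bordered tridiagonal matrix. Varieties with a factor $\AAA^3$ have no compactly supported cohomology of weight at most $5$, and after discarding them we are left with the single variety $\AAA^2\times(\CC^*)^{2n-3}$.
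\end{abstract}

\section*{Introduction}

Many Feynman periods are multiple zeta values, and this suggests looking for Tate Hodge structures in the cohomology of graph hypersurfaces. Bloch, Esnault and Kreimer \cite[Section 11]{BEK} showed that the hypersurface $X\subset\PP^{2n-1}$ of the wheel with $n$ spokes $WS_n$ satisfies
\[
 H^{2n-2}_{prim}(X)\cong H^{2n-1}_c(\PP^{2n-1}\setminus X)\cong\QQ(-2).
\]
Doryn introduced the generalized zigzag graphs $GZZ(l_1,\dots,l_t)$, a family containing the wheels and the zigzags. His main result \cite[Theorem 2.2.6]{Do} is that for each of them
\[
 \gr^W_4 H^{2n-2}_{prim}(X)=W_4H^{2n-2}_{prim}(X)=W_5H^{2n-2}_{prim}(X)\cong\QQ(-2).
\]
His proof removes the rows of the graph matrix one at a time. It moves between four kinds of inductive step, according to the linear relations among the entries. Brown and Doryn \cite{BD} later computed the same weight piece for denominator-reducible graphs without weight drop. Their more general method rests on the cohomological Chevalley--Warning theorem of Bloch, Esnault and Levine, on Dodgson identities, and on a cohomological form of denominator reduction. To apply it to a graph, one also needs the outcome of the reduction for that graph.

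We prove Doryn's theorem with no induction on the graph, no case distinction on the $l_i$ and no vanishing theorem. The graph matrix is a generic tridiagonal matrix $T$ with a border. The corner and the two ends of the border are independent variables, and the $l_i$ affect only the middle of the border. The main point is to use \emph{both} ends at once. Suppose that $T$ has a one-dimensional kernel. If the kernel vector is nonzero at one end, the border variable at that end absorbs the middle entries. If it is zero at both ends, three variables are missing from the equations, and nothing is contributed in weight $\le5$. What remains is a torus, whose coordinates are the off-diagonal entries of $T$ and the entries of its kernel vector.

Several ingredients come from earlier work. Eliminating the corner variable, and the identities of Lemma \ref{adj}, are the starting point of \cite[Section 11]{BEK} and \cite{Do}. Discarding Tate twists by means of the weight filtration is done in \cite{Do} and \cite{BD}; its counterpart in the Grothendieck ring is the $c_2$-invariant of Brown and Schnetz \cite{BS}. Pairs consisting of a matrix and a kernel vector were used for graph hypersurfaces by Bloch, see \cite[Section 3]{BDSW}.

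Section 1.1 contains the linear algebra, Section 1.2 defines the graph polynomial, and Section 1.3 lists the standard facts on cohomology that we need. In Section 2.1 we write down the matrix of the graph $ZZ_5$ as an illustration. The general matrix and the proof of the theorem are in Section 2.2.

\section{Preliminaries}

We work over $\CC$. Varieties are reduced, and may be reducible or empty.

\subsection{Determinants}

For $m\ge2$ consider the symmetric matrix
\begin{equation}\label{shape}
 \cM=\begin{pmatrix}T&v\\ v^\top&b\end{pmatrix},\qquad
 T=\begin{pmatrix}
 B_1&A_1&&\\
 A_1&B_2&\ddots&\\
 &\ddots&\ddots&A_{m-1}\\
 &&A_{m-1}&B_m
 \end{pmatrix},\qquad
 v=\begin{pmatrix}y\\ \lambda_2\\ \vdots\\ \lambda_{m-1}\\ z\end{pmatrix}.
\end{equation}
Here the $A_i$, the $B_i$ and $y,z,b$ are the coordinates of $\AAA^{2m+2}$, and the $\lambda_i$ are arbitrary linear forms in the entries of $T$. Let $P$ be the adjugate matrix of $T$. Let $Q$ be the determinant of $T$ without its first two rows and columns, with $Q=1$ for $m=2$. Then
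\begin{align}
 \det\cM&=b\det T-v^\top Pv,\label{border}\\
 \det T&=B_1P_{11}-A_1^2Q,\label{first}\\
 P_{1m}&=\pm A_1\cdots A_{m-1}.\label{corner}
\end{align}
The first two formulas are Laplace expansions, and the third is the determinant of a triangular matrix. The polynomial $P_{11}$ does not involve $A_1$ or $B_1$, and $Q$ does not involve $A_1$, $B_1$ or $B_2$.

\begin{lemma}\label{adj}
At any point with $\det T=0$ the following holds.
\begin{enumerate}
\item[(1)] $P_{ii}P_{jj}=P_{ij}^2$ for all $i,j$. In particular, if $P_{ii}=0$, then the $i$-th row and column of $P$ vanish.
\item[(2)] If $P_{11}\ne0$, then $\ker T$ is the line spanned by $x:=(P_{11},\dots,P_{m1})^\top/P_{11}$, and $v^\top Pv=P_{11}(x^\top v)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $P\neq0$, so that $\ker T$ is a line, spanned by some $\xi$. Since $TP=0$ and $P$ is symmetric, $P=c\,\xi\xi^\top$ for a scalar $c$. This gives (1). If $P_{11}\ne0$, then $x=\xi/\xi_1$ and $P=P_{11}xx^\top$, which gives (2).
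\end{proof}

\subsection{Graph polynomials}

Let $\Gamma$ be a connected graph with a set $E$ of oriented edges. We use the same letter for an edge and for its variable. Choose a basis $\gamma_1,\dots,\gamma_n$ of $H_1(\Gamma,\ZZ)\subset\ZZ^E$, for instance the fundamental cycles of a spanning tree.

\begin{definition}[{\cite[Section 2]{BEK}}]
The \emph{graph polynomial} is $\Psi_\Gamma:=\det M_\Gamma$, where
\[
 (M_\Gamma)_{ij}=\sum_{e\in E}\gamma_i(e)\gamma_j(e)\,e .
\]
Its zero locus $X\subset\PP^{|E|-1}$ is the \emph{graph hypersurface}.
\end{definition}

A change of basis has determinant $\pm1$, so $\Psi_\Gamma$ does not depend on the choices.

\subsection{Cohomology}

We use Betti cohomology with rational coefficients and the following standard facts, see \cite{De} and \cite{PS}. For a variety $Y$, the groups $H^i_c(Y)$ carry mixed Hodge structures with weights $\ge0$, compatible with the K\"unneth formula. The functors $W_k$ are exact. For a closed subvariety $F\subset Y$ with complement $O$, the localization sequence
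\begin{equation}\label{loc}
 \longrightarrow H^i_c(O)\longrightarrow H^i_c(Y)\longrightarrow H^i_c(F)\longrightarrow H^{i+1}_c(O)\longrightarrow
\end{equation}
is an exact sequence of mixed Hodge structures. For a line bundle $L$ over a smooth variety $U$ one has $H^i_c(L)\cong H^{i-2}_c(U)(-1)$. For a projective hypersurface $X\subset\PP^N$ we write $H^i_{prim}(X)$ for the cokernel of $H^i(\PP^N)\to H^i(X)$.

\begin{definition}
Put $h^i(Y):=W_5H^i_c(Y)$. We call $Y$ \emph{negligible} if $h^i(Y)=0$ for all $i$.
\end{definition}

\begin{lemma}\label{rules}
Let $F\subset Y$ be closed, with complement $O$.
\begin{enumerate}
\item[(1)] If $O$ is negligible, then $h^i(Y)\cong h^i(F)$. If $F$ is negligible, then $h^i(Y)\cong h^i(O)$. If $Y$ is negligible, then $h^i(F)\cong h^{i+1}(O)$.
\item[(2)] Every product $\AAA^3\times Y$ is negligible.
\item[(3)] $h^i(\AAA^2\times(\CC^*)^r)$ is $\QQ(-2)$ for $i=r+4$, and zero otherwise.
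\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $W_5$ to (\ref{loc}). The other two claims follow from the K\"unneth formula, since the only nonzero groups for $\AAA^1$ and $\CC^*$ are $H^2_c(\AAA^1)=\QQ(-1)$, $H^1_c(\CC^*)=\QQ(0)$ and $H^2_c(\CC^*)=\QQ(-1)$.
\end{proof}

We call a coordinate \emph{free} on a variety if it does not occur in the equations and inequations defining the variety. By (2), a variety with three free coordinates is negligible.

\begin{lemma}\label{cone}
Let $U\subset\PP^N$ be open, and let $V\subset\AAA^{N+1}\setminus\{0\}$ be its preimage. If $W_3H^i_c(V)=0$ for all $i$, then $h^i(U)\cong h^{i+1}(V)$ for all $i$.
\end{lemma}

\begin{proof}
The variety $V$ is the complement of the zero section in the tautological line bundle over $U$. So (\ref{loc}) gives the exact sequence
\[
 H^{i-2}_c(U)(-1)\longrightarrow H^i_c(U)\longrightarrow H^{i+1}_c(V)\longrightarrow H^{i-1}_c(U)(-1).
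\]
Hence $W_{k-2}H^*_c(U)=0$ implies $W_kH^i_c(U)\cong W_kH^{i+1}_c(V)$ for all $i$. Apply this for $k=1,3,5$ in turn.
\end{proof}

\section{GZZ}

\subsection{$ZZ_5$}

The zigzag graph $ZZ_5$ has vertices $u_1,\dots,u_4,w_1,w_2$. The edges
\[
 s_0=(u_1,u_2),\quad s_1=(u_2,w_1),\quad s_2=(u_3,u_2),\quad s_3=(w_2,u_3),\quad s_4=(u_3,u_4)
\]
form a spanning tree, and the other edges are
\[
 r_1=(w_1,u_1),\quad r_2=(w_1,u_3),\quad r_3=(u_2,w_2),\quad r_4=(u_4,w_2),\quad e=(u_1,u_4).
\]
The fundamental cycles are the triangles $s_{k-1}+s_k+r_k$ for $1\le k\le4$, and $e-s_0+s_2-s_4$. In the coordinates $A_k=s_k$, $B_k=s_{k-1}+s_k+r_k$, $y=-s_0$, $z=-s_4$ and $b=e+s_0+s_2+s_4$ we get
\[
 M_{ZZ_5}=\begin{pmatrix}
 B_1&A_1&0&0&y\\
 A_1&B_2&A_2&0&A_2\\
 0&A_2&B_3&A_3&A_2\\
 0&0&A_3&B_4&z\\
 y&A_2&A_2&z&b
 \end{pmatrix}.
\]
This is (\ref{shape}) with $\lambda_2=\lambda_3=A_2$, while the wheel $WS_5$ has $\lambda_2=\lambda_3=0$. We will see that the $\lambda_i$ have no effect in weight $\le5$.

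\subsection{Generalized zigzag graphs}

\begin{definition}[{\cite[Section 2.2]{Do}}]
Let $t\ge1$, and let $l_1,\dots,l_t$ be positive integers with $l_1,l_t\ge2$. Start with a path $u_1,\dots,u_{t+2}$. For each $1\le i\le t$ attach a new path
\[
 u_i=w_{i,0},\ w_{i,1},\ \dots,\ w_{i,l_i}=u_{i+2}
\]
with $l_i$ edges, and join each of its $l_i-1$ inner vertices to $u_{i+1}$. Add one more edge $e=(u_1,u_{t+2})$. The result is the \emph{generalized zigzag graph} $GZZ(l_1,\dots,l_t)$.
\end{definition}

Put $m:=l_1+\dots+l_t\ge2$ and $n:=m+1$. The graph has $2n$ edges and first Betti number $n$.

\begin{example}
The wheel $WS_n$ is $GZZ(n-1)$. For $n\ge5$ the zigzag $ZZ_n$ is $GZZ(2,1,\dots,1,2)$, with $n-5$ entries equal to $1$.
\end{example}

\begin{lemma}\label{matrix}
For $\Gamma=GZZ(l_1,\dots,l_t)$, the matrix $M_\Gamma$ has the form (\ref{shape}) in a suitable basis of cycles and suitable linear coordinates on $\AAA^{2n}$.
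\end{lemma}

\begin{proof}
Let $n_i:=l_1+\dots+l_i$ and $n_0:=0$. Label the edges other than $e$ by
\[
 s_{n_{i-1}+j}:=(u_{i+1},w_{i,j})\quad(0\le j\le l_i),\qquad
 r_{n_{i-1}+j}:=(w_{i,j-1},w_{i,j})\quad(1\le j\le l_i),
\]
and orient them arbitrarily. For $0<i<t$ the label $s_{n_i}$ is assigned twice, both times to the edge joining $u_{i+1}$ and $u_{i+2}$. The edges $s_0,\dots,s_m$ form a spanning tree. The fundamental cycle $\gamma_k$ of $r_k$, $1\le k\le m$, is the triangle with edges $s_{k-1},s_k,r_k$. The fundamental cycle $\gamma_n$ of $e$ consists of $e$ and $s_{n_0},\dots,s_{n_t}$; in particular it contains $s_0$ and $s_m$.

Two triangles share an edge only if they are consecutive. So the upper left $m\times m$ block of $M_\Gamma$ is tridiagonal, with
\[
 A_k=\pm s_k,\qquad B_k=r_k+s_{k-1}+s_k .
\]
The last column has the entries
\[
 v_k=c_ks_{k-1}+c_k'\,s_k\quad(1\le k\le m),\qquad b=e+s_{n_0}+\dots+s_{n_t},
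\]
where $c_k,c'_k\in\{0,\pm1\}$ and $c_1,c_m'\ne0$. The $A_k$ determine $s_1,\dots,s_{m-1}$. Then $y:=v_1$ and $z:=v_m$ determine $s_0$ and $s_m$, the $B_k$ determine the $r_k$, and $b$ determines $e$. So these $2n$ linear forms are coordinates. For $1<k<m$ the entry $v_k$ is a linear form in $A_{k-1}$ and $A_k$.
\end{proof}

\begin{theorem}[Doryn]\label{main}
Let $X\subset\PP^{2n-1}$ be the graph hypersurface of $GZZ(l_1,\dots,l_t)$. Then
\[
 \gr^W_4H^{2n-2}_{prim}(X)=W_4H^{2n-2}_{prim}(X)=W_5H^{2n-2}_{prim}(X)\cong\QQ(-2),
\]
and $W_5H^i_{prim}(X)=0$ for $i\ne2n-2$. For $n\ge4$ the displayed statement also holds for $H^{2n-2}(X)$.
\end{theorem}

\begin{proof}
By Lemma \ref{matrix} we may take $\Psi=\det\cM$ with $\cM$ as in (\ref{shape}). We first compute $h^i(V)$ for
\[
 V:=\{\Psi\ne0\}\subset\AAA^{2m+2}.
\]

\step{Step 1.} We show that $V\cap\{\det T\ne0\}$ is negligible. By (\ref{border}), where $\det T\ne0$ we can use $\Psi$ as a coordinate in place of $b$. Then $y$ and $z$ are free, and we need a third free coordinate.

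On the closed part $B_1=0$ we have $\det T=-A_1^2Q$, so $B_2$ is free. On the open part $B_1\ne0$ we use $B_2-A_1^2/B_1$ as a coordinate in place of $B_2$. Gaussian elimination of the first row and column shows that $\det T$ then does not involve $A_1$, so $A_1$ is free. Both parts are negligible, and Lemma \ref{rules}(1) gives
\begin{equation}\label{s1}
 h^i(V)\cong h^i(D),\qquad D:=\{\det T=0,\ v^\top Pv\ne0\}\subset\AAA^{2m+2}.
\end{equation}
Note that $b$ is free on $D$.

\step{Step 2.} Consider the two open subsets
\[
 D_1:=D\cap\{P_{11}\ne0\},\qquad D_m:=D\cap\{P_{mm}\ne0\}.
\]
On $D\setminus(D_1\cup D_m)$ the first and last rows and columns of $P$ vanish, by Lemma \ref{adj}(1). So $v^\top Pv$ does not involve $y$ or $z$ there. Thus $y,z,b$ are free, and $D\setminus(D_1\cup D_m)$ is negligible.

Next, let $Y$ be the variety of matrices $T$ with $\det T=0$ and $P_{11}\ne0$. Over $Y$, Lemma \ref{adj}(2) turns the condition $v^\top Pv\ne0$ into $x^\top v\ne0$, where $x$ is a regular function of $T$ with $x_1=1$. We can therefore use
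\[
 x^\top v=y+x_2\lambda_2+\dots+x_{m-1}\lambda_{m-1}+x_mz
\]
as a coordinate in place of $y$, and we obtain an isomorphism
\begin{equation}\label{product}
 (z,b,\,x^\top v,\,T):\ D_1\xrightarrow{\ \sim\ }\AAA^2\times\CC^*\times Y .
\end{equation}
By (\ref{first}), on $Y$ the equation $\det T=0$ just determines $B_1$. The only remaining condition is $P_{11}\ne0$, so $A_1$ becomes free. Hence $D_1$ is negligible. Reversing the order of the indices $1,\dots,m$ preserves the form (\ref{shape}), so $D_m$ is negligible too.

Now Lemma \ref{rules}(1), applied three times, gives
\begin{equation}\label{s2}
 h^i(D)\cong h^i(D_1\cup D_m)\cong h^i(D_1\setminus D_m)\cong h^{i+1}(D_1\cap D_m).
\end{equation}
Here we used, in this order, that $D\setminus(D_1\cup D_m)$, $D_m$ and $D_1$ are negligible.

\step{Step 3.} By Lemma \ref{adj}(1) and (\ref{corner}), we have $P_{11}P_{mm}=(A_1\cdots A_{m-1})^2$ when $\det T=0$. So (\ref{product}) restricts to
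\[
 D_1\cap D_m\cong\AAA^2\times\CC^*\times Z,\qquad Z:=\{T:\ \det T=0,\ A_1\cdots A_{m-1}\ne0\}\subset Y.
\]
By Lemma \ref{adj}(2), the map $T\mapsto(T,x)$ identifies $Z$ with the variety of pairs $(T,x)$ such that $A_1\cdots A_{m-1}\ne0$, $x_1=1$ and $Tx=0$. The inverse map forgets $x$. The equation $Tx=0$ reads
\begin{equation}\label{kernel}
 A_{j-1}x_{j-1}+B_jx_j+A_jx_{j+1}=0,\qquad 1\le j\le m,
\end{equation}
where the terms with $A_0$ and $A_m$ are omitted. The variable $B_j$ occurs only in the term $B_jx_j$.

Let $Z_j\subset Z$ be the open subset where $x_1\cdots x_j\ne0$, so that $Z=Z_1\supset\dots\supset Z_m$. On $Z_{j-1}\setminus Z_j$ we have $x_j=0$, so $B_j$ is free. Hence $\AAA^2\times\CC^*\times(Z_{j-1}\setminus Z_j)$ is negligible. On $Z_m$ the equations (\ref{kernel}) just determine $B_1,\dots,B_m$. So $Z_m$ is the torus $(\CC^*)^{2m-2}$ with coordinates $A_1,\dots,A_{m-1},x_2,\dots,x_m$. Together with (\ref{s1}) and (\ref{s2}), Lemma \ref{rules} yields
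\begin{equation}\label{s3}
 h^i(V)\cong h^{i+1}\bigl(\AAA^2\times(\CC^*)^{2m-1}\bigr)\cong
 \begin{cases}\QQ(-2),& i=2m+2=2n,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\step{Step 4.} Let $U:=\PP^{2n-1}\setminus X$. By (\ref{s3}) and Lemma \ref{cone}, $h^{2n-1}(U)\cong\QQ(-2)$, and all other $h^i(U)$ vanish. The localization sequence for $X\subset\PP^{2n-1}$ gives an exact sequence
\[
 0\longrightarrow H^i_{prim}(X)\longrightarrow H^{i+1}_c(U)\longrightarrow H^{i+1}(\PP^{2n-1}),
\]
whose last term vanishes for $i=2n-2$. Hence $W_5H^i_{prim}(X)$ is $\QQ(-2)$ for $i=2n-2$, and zero otherwise. Since $\QQ(-2)$ is pure of weight $4$, the equalities with $W_4$ and $\gr^W_4$ follow. For $n\ge4$, the group $H^{2n-2}(\PP^{2n-1})$ has weight $2n-2\ge6$, so $W_5H^{2n-2}(X)\cong W_5H^{2n-2}_{prim}(X)$.
\end{proof}

\begin{remark}
In \cite{Do} the theorem is stated without the subscript $prim$, while its proof ends with the primitive statement. The two differ only for $n=3$, that is, for $WS_3$. There the subscript is needed, because the square of the hyperplane class spans another copy of $\QQ(-2)$ in $H^4(X)$.
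\end{remark}

\begin{remark}
The proof used only the form (\ref{shape}). So Theorem \ref{main} holds for the hypersurface $\det\cM=0$ with any linear forms $\lambda_i$, whether or not they come from a graph. Read in the Grothendieck ring of varieties, with $\LL=[\AAA^1]$, Steps 1--3 give
\[
 [V]\equiv-\LL^2(\LL-1)^{2m-1}\equiv\LL^2\pmod{\LL^3}.
\]
This agrees with the value $c_2=-1$ found for the wheels in \cite{BS}.
\end{remark}

\end{document}
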